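\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,parskip}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\s{\mathfrak{s}}
\def\t{\mathfrak{t}}
\def\HFK{\widehat{HFK}}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Smooth spines and surgery in the double}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 MSC\ Primary 57K40, Secondary 57K18, 57Q35.}

\begin{abstract}
Belegradek and Liu showed that a $4$-manifold with a {\scshape pl} surface
spine has no smooth spine when the singularity knot has Arf invariant one,
is a sum of nontrivial L-space knots, or is alternating of signature $<-4$.
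We give a short proof. Surgery on circles in the double of the manifold turns
the {\scshape pl} spine and a hypothetical smooth spine into disjoint spheres.
The Arf invariant is then handled by Rokhlin's congruence, and the other knots
by one grading estimate in knot Floer homology.
The proof covers every genus and every normal Euler number.
\end{abstract}

\maketitle

\section{Introduction}

A closed submanifold onto which the ambient manifold strongly deformation
retracts is called a \emph{spine}. A $4$-manifold with the homotopy type of
a surface need not have a {\scshape pl} spine~\cite{LL,HP}. This note concerns
the next question, whether a $4$-manifold that has a {\scshape pl} spine also
has a smooth one.

We work in the setting of Belegradek and Liu~\cite{BL}. Throughout, $W$ is a
compact oriented smooth $4$-manifold, and $S\subset W$ is a {\scshape pl} spine
that is a closed connected oriented surface of genus $g$. As usual, $S$ is taken
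to be smooth outside one $4$-ball, in which it is the cone on the
\emph{singularity knot} $K$. The \emph{normal Euler number} is $e=S\cdot S$.
A knot is an \emph{L-space knot} if some positive integer surgery on it is
an L-space. Our goal is the following result, which contains Theorems~1.1
and~1.2 of~\cite{BL}.

\begin{thm}
\label{thm: main}
The manifold $W$ has no smooth spine if $K$ is
\begin{enumerate}
\item[\textup{(a)}] a knot with nonzero Arf invariant, or
\item[\textup{(b)}] a connected sum of one or more nontrivial L-space knots, or
\item[\textup{(c)}] an alternating knot of signature $\le -4$.
\end{enumerate}
\end{thm}

In~\cite{BL} part (a) is proved by applying the codimension two surgery theory of
Cappell and Shaneson to $W\times S^1$. Parts (b) and (c), the latter for signature
$<-4$, rest there on formulas for the correction terms $d_{\mathrm{top}}$ of
surgeries on knots in $\#^{2g}S^1\times S^2$, followed by computations of
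$V$-functions. All of this machinery is needed only because $S$ may have
positive genus. We remove the genus at the outset by an elementary construction,
which gives

\begin{thm}
\label{thm: reduction}
If $W$ has a smooth spine, then $\Arf(K)=0$, and $S^3_e(K)$ is homology cobordant
to $S^3_e(O)$.
\end{thm}

Here $O$ is the unknot, $S^3_e(K)$ is the $e$-framed surgery on $K$, and homology
cobordisms are smooth, oriented, and integral. The vanishing of $\Arf(K)$ comes
from Rokhlin's congruence, so we get the $4$-dimensional proof of (a) that
Lidman and Ruberman asked for, see~\cite[Section 1]{BL}. As recorded there,
Saeki~\cite[Theorem 3.1]{Sae} had such a proof for $g=0$ and finite
$H_1(\partial W)$. For $g=0$ the homology cobordism in
Theorem~\ref{thm: reduction} is the one used in~\cite{BL}. The new point is that
the genus zero conclusion holds for all $g$.

To rule out the homology cobordism we only need to know where knot Floer homology
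is supported. Writing $m$ and $a$ for the Maslov and Alexander gradings, set
\[
\delta(K)=\max\{m-a \,:\, \HFK_m(K,a)\neq 0\}.
\]

\begin{thm}
\label{thm: delta}
If $\delta(K)\le -2$, then there is no integer $e$ for which $S^3_e(K)$ is homology
cobordant to $S^3_e(O)$.
\end{thm}

For $e\ge 0$ this is a quick consequence of the Ni--Wu formula, which was applied
to spines in~\cite{LL,BL}. The case $e<0$ needs its own argument.
In~\cite[Section 7]{BL} the inequality $e\ge 0$ is arranged by reversing the
orientation of $W$, but this also mirrors $K$, and the classes (b) and (c) are not
closed under mirroring. For $e<0$ we use conjugation of Spin$^c$ structures,
in the manner of involutive Floer homology~\cite{HM}. The idea is borrowed from
Hendricks, Hom, and Lidman~\cite[Theorem 1.8]{HHL}, who treat negative surgeries
on a single L-space knot. Grading estimates like ours are familiar for thin knots,
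see~\cite{OS03b} and~\cite[Lemma 5.13]{LRS}.

Section~\ref{sec: spheres} contains the geometric construction, and
Section~\ref{sec: arf} deduces Theorem~\ref{thm: reduction} from it.
Section~\ref{sec: HF} lists the standard facts of Heegaard Floer theory that
enter the proof of Theorem~\ref{thm: delta} in Section~\ref{sec: delta}.
Theorem~\ref{thm: main} is proved in Section~\ref{sec: knots}.

\section{Spines, doubles, and spheres}
\label{sec: spheres}

The plan is to put one spine in each half of the double of $W$, and to kill half
of the first homology by surgery on each spine.

\begin{prop}
\label{prop: spheres}
If $W$ has a smooth spine, then there is a closed connected oriented smooth
$4$-manifold $X$ with $H_1(X)=0$ that contains disjoint oriented $2$-spheres
$S_0$, $L_0$ with the following properties. The sphere $L_0$ is smooth, $S_0$ is
smooth except for one cone on $K$, and $H_2(X)$ has a basis $[S_0]$, $[P]$ with
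\begin{equation}
\label{form: intersections}
S_0\cdot S_0=e,\qquad P\cdot P=0,\qquad P\cdot S_0=P\cdot L_0=1.
\end{equation}
\end{prop}

\begin{proof}
Let $L$ be a smooth spine. After adding a collar to $W$, both spines lie in the
interior. Pick standard curves $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ on the
smooth part of $S$ that form a symplectic basis of $H_1(S)$.
The closed manifold $L$ is homotopy equivalent to $S$, so it is a surface, and the
homotopy equivalence $L\hookrightarrow W\to S$ is homotopic to a homeomorphism.
Hence $L$ contains disjoint smooth simple closed curves $\gamma_1,\dots,\gamma_g$
with connected complement such that $\gamma_i$ is homotopic to $\beta_i$ in $W$.
Orient $L$ so that $[L]=[S]$ in $H_2(W)$.

Let $Z=W\cup_\partial(-W)$ be the double, and let $\rho\colon Z\to W$ be the folding
map. From now on $S$ lies in the first half of $Z$ and $L$ in the second, so that
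they are disjoint. Since
\[
H_1(Z,W)\cong H_1(W,\partial W)\cong H^3(W)=0,
\]
the retraction $\rho$ is an isomorphism on $H_1$. Therefore the $2g$ disjoint circles
$\alpha_i\subset S$ and $\gamma_i\subset L$ form a basis of $H_1(Z)$.

Let $u\in H^2(W)$ be the class with $\langle u,[S]\rangle=1$, and let $P\subset Z$ be
a closed oriented surface Poincar\'e dual to $\rho^*u$. Then $P\cdot S=P\cdot L=1$,
and $P\cdot P=0$ because $u^2\in H^4(W)=0$. By general position we may assume that
$P$ misses the $2g$ circles.

As $Z$, $S$, $L$ are oriented, each circle has a tubular neighborhood
$S^1\times D^3$ that meets $S\cup L$ in $S^1\times D^1$. Take these neighborhoods
disjoint from each other and from $P$, and replace each pair
\[
(S^1\times D^3,\ S^1\times D^1)\qquad\text{by}\qquad
(D^2\times S^2,\ D^2\times S^0).
\]
This turns $Z$ into a closed oriented manifold $X$, and it turns $S$, $L$ into
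disjoint spheres $S_0$, $L_0$. The cone on $K$ and the surface $P$ are untouched.
A push-off of $S$ can be chosen to meet each $S^1\times D^3$ around an $\alpha_i$
in an annulus parallel to $S^1\times D^1$. Trading these annuli for pairs of disks
parallel to $D^2\times S^0$ creates no intersections, so $S_0\cdot S_0=e$.
This proves~(\ref{form: intersections}).

The surgeries kill a basis of $H_1(Z)$, so $H_1(X)=0$. Each of them raises the
Euler characteristic by $2$, so $\chi(X)=2(2-2g)+4g=4$. By Poincar\'e duality
$H_3(X)=0$ and $H_2(X)\cong\Z^2$. The intersection matrix of $[S_0]$, $[P]$ has
determinant $-1$, and hence these classes form a basis.
\end{proof}

\section{Arf invariants and homology cobordisms}
\label{sec: arf}

We use Rokhlin's congruence in the form due to Robertello~\cite{Rob};
see~\cite{FK} or~\cite[Theorem 3.1]{MMP} for manifolds that need not be simply
connected. Let $X$ be a closed connected oriented smooth $4$-manifold with
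$H_1(X)=0$, and let $\xi\in H_2(X)$ be \emph{characteristic}, i.e.,
$\xi\cdot x\equiv x\cdot x\pmod 2$ for all $x\in H_2(X)$. If $\xi$ is represented by
an embedded sphere that is smooth except for one cone on $K$, then
\begin{equation}
\label{form: rokhlin}
\Arf(K)\equiv\frac{\xi\cdot\xi-\sigma(X)}{8}\pmod 2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm: reduction}]
Take $X$ from Proposition~\ref{prop: spheres}. Its intersection form has rank $2$
and determinant $-1$, so $\sigma(X)=0$. Pairing with the basis shows that
$[L_0]=[S_0]-e[P]$, and hence $L_0\cdot L_0=-e$.

The class $\xi=[S_0]+[L_0]$ is characteristic because $\xi\cdot S_0=e$ and
$\xi\cdot P=2$, and it has $\xi\cdot\xi=0$. Joining $S_0$ to $L_0$ by a tube
represents $\xi$ by a sphere whose only singularity is the cone on $K$.
Thus $\Arf(K)=0$ by~(\ref{form: rokhlin}).

Let $E$ be the complement of an open tubular neighborhood of $L_0$ in $X$,
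so that $\partial E=-S^3_{-e}(O)=S^3_e(O)$. By the Thom isomorphism
$H_k(X,E)\cong H_{k-2}(L_0)$. The homology sequence of $(X,E)$ now gives $H_3(E)=0$
and an exact sequence
\[
0\longrightarrow H_2(E)\longrightarrow H_2(X)\xrightarrow{\ \cdot L_0\ }\Z
\longrightarrow H_1(E)\longrightarrow 0.
\]
The middle map sends $[S_0]$ to $0$ and $[P]$ to $1$. Hence the inclusion
$S_0\subset E$ is a homology isomorphism.

A regular neighborhood $N\subset\Int E$ of $S_0$ is a $4$-ball with a $2$-handle
attached along $K$ with framing $e$, so $\partial N=S^3_e(K)$.
Put $C=E\setminus\Int N$. Excision gives $H_*(C,\partial N)\cong H_*(E,N)=0$, and
then $H_*(C,\partial E)=0$ by duality. Thus $C$ is the required homology cobordism.
\end{proof}

\section{Heegaard Floer homology of knot surgeries}
\label{sec: HF}

Floer homology is taken over $\F=\Z/2$. The variable $U$ has degree $-2$, and
gradings are normalized so that $1\in HF^-(S^3)=\F[U]$ has degree $0$.
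For a rational homology sphere $Y$ with a Spin$^c$ structure $\t$ one has
$U^{-1}HF^-(Y,\t)\cong\F[U,U^{-1}]$. The top degree $d(Y,\t)$ of a homogeneous
non-torsion element of $HF^-(Y,\t)$ is invariant under Spin$^c$ homology
cobordism~\cite{OS03a}. If $Y$ is $S^3$ or a lens space, then
$HF^-(Y,\t)\cong\F[U]$.

A Spin$^c$ cobordism $(C,\s)$ between rational homology spheres induces an
$\F[U]$-linear map $\Phi_{C,\s}$ on $HF^-$. If $b_1(C)=b_2^+(C)=0$, this map has degree
$(c_1(\s)^2+b_2(C))/4$ and becomes an isomorphism when $U$ is
inverted~\cite[proof of Theorem 9.6]{OS03a}. There are grading preserving conjugation
isomorphisms $J\colon HF^-(Y,\t)\to HF^-(Y,\bar\t)$, and
\begin{equation}
\label{form: conjugation}
J\circ\Phi_{C,\s}=\Phi_{C,\bar\s}\circ J
\end{equation}
by~\cite[Theorem 3.6]{OS06}, see also~\cite[Section 4]{HM}. Basepoints, and arcs
joining them in cobordisms, are fixed and omitted from the notation.

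For $s\in\Z$ let $A_s$ be the subcomplex $\{i\le 0,\ j\le s\}$ of the doubly filtered
complex $CFK^\infty(K)$ of~\cite{OS04a,Ras}. It is finite dimensional in each degree.
The homology of the associated graded piece at $(i,j)$ is $\HFK(K,j-i)$ with degrees
raised by $2i$, so it lies in degrees $\le\delta(K)+i+j$. Since $i+j\le s$ on $A_s$,
we get the estimate
\begin{equation}
\label{form: estimate}
H_r(A_s)=0\qquad\text{for all } r>s+\delta(K).
\end{equation}

The top degree of a homogeneous non-torsion element of $H_*(A_s)$ is written as
$-2V_s$, where $V_s=V_s(K)$ is a nonnegative integer. For $e>0$, and the standard
labeling of Spin$^c$ structures by $0\le k<e$,
Ni and Wu~\cite[Proposition 1.6]{NW} proved that
\begin{equation}
\label{form: niwu}
d(S^3_e(K),k)=d(S^3_e(O),k)-2\max\{V_k,V_{e-k}\}.
\end{equation}

For $e=-n<0$ we use the mapping cone formula. Let $T$ be the $2$-handle cobordism
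from $S^3$ to $Y=S^3_{-n}(K)$. For $s\in n\Z$ let $\s_s$ be the Spin$^c$ structure on
$T$ whose first Chern class takes the value $2s+n$ on a fixed generator of $H_2(T)$.
All the $\s_s$ have the same restriction $\t$ to $Y$. Since $\s_0$ and $\s_{-n}$ are
conjugate, $\bar\t=\t$. The map $\Phi_s=\Phi_{T,\s_s}$ has degree
\begin{equation}
\label{form: degrees}
q_s=\frac14\Bigl(1-\frac{(2s+n)^2}{n}\Bigr)=q_0-s-\frac{s^2}{n}.
\end{equation}
The formula says that $HF^-(Y,\t)$ is the homology of the cone of a map
$\bigoplus A_s\to\bigoplus B_s$, where $s$ runs over $n\Z$, each $B_s$ is a copy of
$CF^-(S^3)=\{i\le 0\}$, and the component $A_s\to B_s$ is the inclusion. Moreover,
the inclusion of $B_s$ into the cone induces $\Phi_s$. This is due to Ozsv\'ath and
Szab\'o~\cite[Theorems 1.1, 4.1, 4.2]{OS08}; for the minus version
see~\cite[Theorem 1.1 and Section 14]{MO}, or the summary in~\cite[Theorem 2.3]{HL}.
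(That version is stated with completions and direct products, which makes no
difference in any one degree because $q_s\to-\infty$ as $|s|\to\infty$.)
All we need is the resulting exact sequence
\begin{equation}
\label{form: cone}
\begin{split}
\bigoplus_{s\in n\Z} H_{r-q_s}(A_s)
&\longrightarrow \bigoplus_{s\in n\Z} HF^-_{r-q_s}(S^3)\\
&\xrightarrow{\ \sum\Phi_s\ } HF^-_r(Y,\t)
\longrightarrow \bigoplus_{s\in n\Z} H_{r-q_s-1}(A_s).
\end{split}
\end{equation}

\section{Gradings and homology cobordisms}
\label{sec: delta}

\begin{proof}[Proof of Theorem~\ref{thm: delta}]
Suppose that $\delta(K)\le-2$ and that $C$ is a homology cobordism from $S^3_e(O)$
to $S^3_e(K)$.

\emph{Case $e>0$.} The cobordism gives a bijection between the Spin$^c$ structures
on its ends that preserves $d$. Summing~(\ref{form: niwu}) over $k$ therefore gives
$V_0=0$. This is impossible, since $H_0(A_0)=0$ by~(\ref{form: estimate}).

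\emph{Case $e=0$.} Cap off the end $S^1\times S^2$ of $C$ with $S^1\times D^3$.
The result is a homology circle with boundary $S^3_0(K)$, whose first homology is
generated by a meridian of $K$. Attaching a $(-1)$-framed $2$-handle along the
meridian gives a homology ball with boundary $S^3_1(K)$. This contradicts the
case $e=1$.

\emph{Case $e=-n<0$.} If $r\ge q_0$, then $r-q_s-1\ge s-1>s+\delta(K)$
by~(\ref{form: degrees}), so both outer terms of~(\ref{form: cone}) vanish
by~(\ref{form: estimate}). Also $q_{-n}=q_0$, while $q_s<q_0$ for all
$s\in n\Z\setminus\{0,-n\}$. Hence $HF^-(Y,\t)$ is zero in degrees $>q_0$, and in
degree $q_0$ it has the basis
\[
x=\Phi_0(1),\qquad y=\Phi_{-n}(1).
\]
Since $T$ is negative definite, $x$ and $y$ are non-torsion. Thus $d(Y,\t)=q_0$, and
$x$, $y$ have the same image in $\F[U,U^{-1}]$, so that $x+y$ is torsion.
By~(\ref{form: conjugation}) the map $J$ interchanges $x$ and $y$. We conclude that
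$J$ fixes no non-torsion element of degree $d(Y,\t)$.

On the other hand, $\t$ has a unique extension $\s$ to $C$, and $\bar\s=\s$ by
uniqueness. Let $\t'$ be the restriction of $\s$ to $S^3_e(O)$. The generator $z$ of
$HF^-(S^3_e(O),\t')\cong\F[U]$ is the only nonzero element of its degree, so $Jz=z$.
Then $\Phi_{C,\s}(z)$ is non-torsion, has degree $d(S^3_e(O),\t')=d(Y,\t)$, and is
fixed by $J$ according to~(\ref{form: conjugation}). This is a contradiction.
\end{proof}

\begin{rmk}
Together with Theorem~\ref{thm: reduction}, the first two cases show that if $e\ge 0$
and $W$ has a smooth spine, then $V_0(K)=0$. In~\cite[Section 6]{BL} this is
obtained for even $g$, with the weaker conclusion $V_1(K)=0$ for odd $g$.
\end{rmk}

\section{L-space knots and alternating knots}
\label{sec: knots}

By~\cite[Theorem 1.2]{OS05}, the group $\HFK$ of an L-space knot has a basis with
bigradings $(m_i,a_i)$, $-k\le i\le k$, where $a_{-k}<\dots<a_k$, $a_{-i}=-a_i$,
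$m_k=0$, and
\[
m_{i+1}-m_i=
\begin{cases}
2(a_{i+1}-a_i)-1 & \text{if $k-i$ is odd,}\\
1 & \text{if $k-i$ is even.}
\end{cases}
\]
If the knot is nontrivial, then $k\ge 1$, because $\HFK$ detects the
genus~\cite{OS04b}.

\begin{lem}
\label{lem: Lspace}
A nontrivial L-space knot $K$ has $\delta(K)\le -1$, and if equality holds, then
$\Arf(K)\neq 0$.
\end{lem}

\begin{proof}
The integers $m_i$ increase strictly to $m_k=0$, so $m_i\le i-k$. The symmetry
$\HFK_m(K,a)\cong\HFK_{m-2a}(K,-a)$ of~\cite{OS04a} gives $m_{-i}=m_i-2a_i$.
Therefore
\[
m_i-a_i=\tfrac12(m_i+m_{-i})\le -k\le -1.
\]
If $\delta(K)=-1$, then $k=1$. The values of $m_i-a_i$ are then $-a_1$ and $1-2a_1$,
which forces $a_1=1$. Taking the graded Euler characteristic gives
$\Delta_K(t)=t-1+t^{-1}$, so $\Delta_K(-1)=-3$. By Levine's criterion~\cite{Lev}, the
Arf invariant is nonzero exactly when $\Delta_K(-1)\equiv\pm3\pmod 8$.
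\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
By Theorems~\ref{thm: reduction} and~\ref{thm: delta} it is enough to check that
$\Arf(K)\ne 0$ or $\delta(K)\le -2$. In (a) this is the hypothesis. For a single
nontrivial L-space knot it is Lemma~\ref{lem: Lspace}. The K\"unneth
formula~\cite[Section 7]{OS04a} makes $\delta$ additive under connected sum, so a sum
of two or more nontrivial L-space knots has $\delta\le -2$ by the same lemma.
Finally, if $K$ is alternating, then $\HFK(K)$ is supported on the line
$m-a=\sigma(K)/2$ by~\cite[Theorem 1.3]{OS03b}, so in (c) we have
$\delta(K)=\sigma(K)/2\le -2$.
\end{proof}

\begin{rmk}
Since $e$ is arbitrary, reversing the orientation of $W$ shows that
Theorem~\ref{thm: main} also holds for the mirrors of the listed knots.
In particular, it holds for all alternating knots with $|\sigma|\ge 4$.
\end{rmk}

\small
\begin{thebibliography}{MMP24}

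\bibitem[BL21]{BL}
I.~Belegradek and B.~Liu, \emph{Four manifolds with no smooth spines},
arXiv:2102.11416. References are to the arXiv text.

\bibitem[FK78]{FK}
M.~Freedman and R.~Kirby, \emph{A geometric proof of Rochlin's theorem},
Proc. Sympos. Pure Math. \textbf{32}, Part 2, Amer. Math. Soc., 1978, 85--97.

\bibitem[HHL21]{HHL}
K.~Hendricks, J.~Hom, and T.~Lidman,
\emph{Applications of involutive Heegaard Floer homology},
J. Inst. Math. Jussieu \textbf{20} (2021), 187--224, arXiv:1802.02008.

\bibitem[HL19]{HL}
J.~Hom and T.~Lidman, \emph{A note on positive-definite, symplectic four-manifolds},
J. Eur. Math. Soc. \textbf{21} (2019), arXiv:1510.00373.

\bibitem[HM17]{HM}
K.~Hendricks and C.~Manolescu, \emph{Involutive Heegaard Floer homology},
Duke Math. J. \textbf{166} (2017), 1211--1299.

\bibitem[HP19]{HP}
K.~Hayden and L.~Piccirillo, \emph{The trace embedding lemma and spinelessness},
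arXiv:1912.13021.

\bibitem[Lev66]{Lev}
J.~Levine, \emph{Polynomial invariants of knots of codimension two},
Ann. of Math. (2) \textbf{84} (1966), 537--554.

\bibitem[LL19]{LL}
A.~S.~Levine and T.~Lidman, \emph{Simply connected, spineless $4$-manifolds},
Forum Math. Sigma \textbf{7} (2019), e14.

\bibitem[LRS18]{LRS}
J.~Lin, D.~Ruberman, and N.~Saveliev, \emph{A splitting theorem for the
Seiberg--Witten invariant of a homology $S^1\times S^3$},
Geom. Topol. \textbf{22} (2018), arXiv:1702.04417.

\bibitem[MMP24]{MMP}
C.~Manolescu, M.~Marengon, and L.~Piccirillo,
\emph{Relative genus bounds in indefinite four-manifolds},
Math. Ann. \textbf{390} (2024), arXiv:2012.12270.

\bibitem[MO25]{MO}
C.~Manolescu and P.~Ozsv\'ath,
\emph{Heegaard Floer homology and integer surgeries on links},
Geom. Topol. \textbf{29} (2025), arXiv:1011.1317.

\bibitem[NW15]{NW}
Y.~Ni and Z.~Wu, \emph{Cosmetic surgeries on knots in $S^3$},
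J. Reine Angew. Math. \textbf{706} (2015), 1--17.

\bibitem[OS03a]{OS03a}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection
forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003), 179--261.

\bibitem[OS03b]{OS03b}
\bysame, \emph{Heegaard Floer homology and alternating knots},
Geom. Topol. \textbf{7} (2003), 225--254.

\bibitem[OS04a]{OS04a}
\bysame, \emph{Holomorphic disks and knot invariants},
Adv. Math. \textbf{186} (2004), 58--116.

\bibitem[OS04b]{OS04b}
\bysame, \emph{Holomorphic disks and genus bounds},
Geom. Topol. \textbf{8} (2004), 311--334.

\bibitem[OS05]{OS05}
\bysame, \emph{On knot Floer homology and lens space surgeries},
Topology \textbf{44} (2005), 1281--1300.

\bibitem[OS06]{OS06}
\bysame, \emph{Holomorphic triangles and invariants for smooth four-manifolds},
Adv. Math. \textbf{202} (2006), 326--400.

\bibitem[OS08]{OS08}
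\bysame, \emph{Knot Floer homology and integer surgeries},
Algebr. Geom. Topol. \textbf{8} (2008), 101--153.

\bibitem[Ras03]{Ras}
J.~Rasmussen, \emph{Floer homology and knot complements},
Ph.D. thesis, Harvard University, 2003.

\bibitem[Rob65]{Rob}
R.~Robertello, \emph{An invariant of knot cobordism},
Comm. Pure Appl. Math. \textbf{18} (1965), 543--555.

\bibitem[Sae]{Sae}
O.~Saeki, \emph{On $4$-manifolds homotopy equivalent to the $2$-sphere},
as cited in~\cite{BL}.

\end{thebibliography}

\end{document}
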